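\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\sfA}{\mathsf A}\newcommand{\sfH}{\mathsf H}
\newcommand{\sfI}{\mathsf I}\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfL}{\mathsf L}\newcommand{\sfP}{\mathsf P}
\newcommand{\sfR}{\mathsf R}\newcommand{\sfS}{\mathsf S}
\newcommand{\fra}{\mathfrak a}\newcommand{\frb}{\mathfrak b}
\newcommand{\frh}{\mathfrak h}\newcommand{\frt}{\mathfrak t}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
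\newcommand{\cN}{\mathcal N}
\newcommand{\Cci}{C^\infty_{\mathrm c}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Resolvent limits for scaled boundary potentials]{Strong and norm resolvent limits of Schr\"odinger operators with scaled boundary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet operators $-\Delta+\eps^{-2}V(\dist(\cdot,\partial\Omega)/\eps)$ on a bounded smooth domain as $\eps\to0$, for every real $V$ with $\int_0^\infty t|V(t)|\dd t<\infty$. The strong resolvent limit is a Robin Laplacian if $V$ is resonant and the Dirichlet Laplacian otherwise. This proves a conjecture of Lotoreichik and Post. We also give an operator norm expansion of the resolvent with a remainder of optimal order. Norm resolvent convergence holds if and only if the half-line operator with potential $V$ has no negative eigenvalue, and for bounded compactly supported $V$ we find its exact rate. The conjectured statement remains true on all bounded convex domains, but fails on every planar domain with a re-entrant corner.
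\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
When a potential of height $\eps^{-2}$ is squeezed into a region of width $\eps$, the limit is decided by the behaviour of the unscaled problem at zero energy. This is classical for point interactions in three dimensions~\cite{AH81,AGHH}. On the half-line with a Dirichlet condition, \v{S}eba~\cite{S85} showed that a resonant potential turns the boundary condition into a Neumann one, while a non-resonant potential leaves it unchanged. On the whole line, Golovaty and Hryniv~\cite{GH13} proved norm resolvent convergence for all potentials of the Faddeev--Marchenko class. For potentials concentrated near a closed curve in the plane, Golovaty~\cite{G22} constructed quasimodes in both the resonant and the non-resonant case and described the limits of eigenvalues and eigenfunctions. He also pointed out that every real number may be an accumulation point of eigenvalues.

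The closest work to ours is that of Lotoreichik and Post~\cite{LP26}. They placed a smooth compactly supported potential $V$ along the boundary of a smooth domain $\Omega$. For resonant $V$ they proved strong resolvent convergence to a Robin Laplacian, and they showed on the disk that norm convergence can fail. For non-resonant $V$ they proved strong resolvent convergence to the Dirichlet Laplacian provided that $\max(-t^2V(t))$ is smaller than the Hardy constant of $\Omega$. They conjectured that this restriction is unnecessary.

We prove the conjecture and determine exactly when, and how fast, the resolvents converge in norm. We then examine the role of the smoothness of the boundary.

\subsection{Potentials in one dimension}
Throughout, $V\colon\R_+\to\R$ is measurable and
\begin{equation}\label{eq:V}
 \norm V_*:=\int_0^\infty t|V(t)|\dd t<\infty .
\end{equation}
Let $\sfH$ be the self-adjoint operator in $L^2(\R_+)$ with form $\frh[f]=\int_0^\infty(|f'|^2+V|f|^2)\dd t$ on $H^1_0(\R_+)$. We write $\sfH_\eps$ and $\frh_\eps$ for the same objects with the potential $V_\eps(t)=\eps^{-2}V(t/\eps)$.

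We use the following classical facts; see \cite[Chapter~3]{M86} and \cite[Chapters~I and~II]{CS89}. The negative spectrum of $\sfH$ consists of finitely many eigenvalues $\mu_1,\dots,\mu_N$, where $N\ge0$. The corresponding real orthonormal eigenfunctions $e_n$ and their derivatives decay exponentially. The problem
\begin{equation}\label{eq:IVP}
 -\psi''+V\psi=0,\qquad \psi(0)=0,
\end{equation}
has a non-trivial solution $\psi\in C^1([0,\infty))$, unique up to a factor. After normalisation, exactly one of the two cases in the next definition occurs.

\begin{definition}
The potential $V$ is \emph{resonant} if $\psi(t)\to1$ and $\psi'(t)\to0$ as $t\to\infty$; we then set $k=0$. It is \emph{non-resonant} if $\psi'(t)\to1$; we then set $k=1$. If $V$ is non-resonant and compactly supported, then $\psi(t)=t-\ell$ for large $t$, and $\ell$ is called the \emph{scattering length}.
\end{definition}

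Our error bounds are expressed through
\begin{equation}\label{eq:eta}
 \eta(\eps):=\int_0^\infty\min\{1,\eps t\}^{\gamma}\,t|V(t)|\dd t,\qquad \gamma:=\frac{k+1}2 .
\end{equation}
By dominated convergence $\eta(\eps)\to0$ as $\eps\to0$. If $t^{1+\gamma}V$ is integrable, then $\eta(\eps)=O(\eps^\gamma)$.

\subsection{Main results}
Except in Theorem~\ref{thm:D} and Section~\ref{sec:nonsmooth}, $\Omega\subset\R^d$, $d\ge2$, is a bounded domain with $C^\infty$ boundary $\Sigma$. Let $\nu$ be the outer unit normal, let $\kappa_1,\dots,\kappa_{d-1}$ be the eigenvalues of $\mathrm d\nu$, and let $H=(d-1)^{-1}\sum_j\kappa_j$ be the mean curvature. We write $t=t(x)=\dist(x,\Sigma)$ and regard functions of $t$ as functions on $\Omega$.

Let $\sfA_\eps$ be the self-adjoint operator in $L^2(\Omega)$ with form
\[
 \fra_\eps[u]=\int_\Omega\bigl(|\nabla u|^2+V_\eps(t)|u|^2\bigr)\dd x,\qquad u\in H^1_0(\Omega).
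\]
The limit operator is $\sfA=-\Delta$ on the functions $u\in H^2(\Omega)$ which satisfy on $\Sigma$
\begin{equation}\label{eq:bc}
 \partial_\nu u+\frac{d-1}2Hu=0\quad\text{if $V$ is resonant},\qquad
 u=0\quad\text{if $V$ is non-resonant}.
\end{equation}
We fix $z\in\mathbb C\setminus\R$ and put $\sfR_\eps=(\sfA_\eps-z)^{-1}$ and $\sfR=(\sfA-z)^{-1}$.

\begin{maintheorem}[strong convergence]\label{thm:A}
For every $V$ satisfying~\eqref{eq:V}, the operators $\sfA_\eps$ converge to $\sfA$ in strong resolvent sense as $\eps\to0$.
\end{maintheorem}

The non-resonant case contains the conjecture of~\cite{LP26}. The identification operator in the proof is multiplication by the scaled function $\psi(t)/t^k$. For $k=0$ this is the choice made in~\cite{LP26}. For $k=1$ it replaces their $\psi'$, and it removes the need for a uniform $H^1$ bound on $\sfR_\eps$.

Negative eigenvalues of $\sfH$ create states localised at $\Sigma$. To describe them, put
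\[
 \Phi(s,t)=s-t\nu(s),\qquad \phi(s,t)=\prod_{j=1}^{d-1}(1-t\kappa_j(s)),\qquad Z=\Sigma\times\R_+ .
\]
Fix $\delta\in(0,1/2]$ such that $\Phi$ maps $\Sigma\times[0,3\delta]$ diffeomorphically onto $\{x\in\overline\Omega:t(x)\le3\delta\}$. Fix also a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\delta]$ and $\chi=0$ on $[2\delta,\infty)$. Let $\Pi_\eps$ be the orthogonal projection onto the span of the functions $\eps^{-1/2}e_n(t/\eps)$, acting in the variable $t$. We define
\[
 \sfS\colon L^2(\Omega)\to L^2(Z),\quad \sfS u=\chi\,\phi^{1/2}\,u\circ\Phi,
 \qquad\text{and}\qquad \sfP_\eps=\sfS^*\Pi_\eps\sfS .
\]
Then $0\le\sfP_\eps\le\sfI$, and $\sfP_\eps=0$ if $N=0$.

\begin{maintheorem}[expansion in operator norm]\label{thm:B}
For every $V$ satisfying~\eqref{eq:V} there is $C>0$ such that, for all small $\eps$,
\[
 \norm{\sfR_\eps-\sfR-\sfP_\eps\sfR_\eps\sfP_\eps}\le C\eta(\eps).
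\]
\end{maintheorem}

For compactly supported $V$ the remainder is thus $O(\eps^{1/2})$ in the resonant case and $O(\eps)$ in the non-resonant case. Both exponents are optimal; see Lemma~\ref{lem:lower}. The surface term is the only obstruction to norm convergence, and it is always an obstruction when present.

\begin{maintheorem}[norm convergence]\label{thm:C}
Let $V$ satisfy~\eqref{eq:V}. Then $\sfA_\eps$ converges to $\sfA$ in norm resolvent sense if and only if $N=0$. More precisely, the following hold.
\begin{enumerate}
\item If $N=0$, then $\norm{\sfR_\eps-\sfR}\le C\eta(\eps)$. If moreover $V\ne0$ is bounded and compactly supported, then, with two-sided bounds as $\eps\to0$,
\[
 \norm{\sfR_\eps-\sfR}\asymp
 \begin{cases}
 \eps^{1/2}&\text{if $V$ is resonant},\\
 \eps&\text{if $V$ is non-resonant and $\ell\ne0$},\\
 \eps^{3/2}&\text{if $V$ is non-resonant and $\ell=0$}.
 \end{cases}
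\]
\item If $N\ge1$, then every real number is an eigenvalue of $\sfA_{\eps_j}$ along some sequence $\eps_j\to0$, and
\[
 \limsup_{\eps\to0}\norm{\sfR_\eps-\sfR}=|\im z|^{-1}.
\]
\end{enumerate}
\end{maintheorem}

Part (b) extends the counterexample of~\cite{LP26} from the disk to every smooth domain and to non-resonant potentials. The smallness assumption of~\cite{LP26} implies $N=0$ by Hardy's inequality, so under that assumption the convergence holds in norm.

The Dirichlet limit does not involve curvature, and one may ask whether smoothness is needed at all. For bounded $V$, the operator $\sfA_\eps$ is defined on any bounded domain.

\begin{maintheorem}[non-smooth domains]\label{thm:D}
\leavevmode
\begin{enumerate}
\item Let $\Omega\subset\R^d$ be a bounded convex domain, and let $V$ be bounded, compactly supported and non-resonant. Then $\sfA_\eps$ converges to the Dirichlet Laplacian in strong resolvent sense.
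\item Let $\Omega\subset\R^2$ be a bounded domain which coincides near a boundary point with a sector of opening $\theta\in(\pi,2\pi)$. Then there is a non-resonant $V\in\Cci([0,\infty))$ with $N=0$ for which $\sfA_\eps$ does not converge to the Dirichlet Laplacian in strong resolvent sense.
\end{enumerate}
\end{maintheorem}

Hence the conjectured statement holds on a polygon if and only if the polygon is convex. Part (b) is related to the drop of the Hardy constant in wide sectors~\cite{D95} and to the non-Friedrichs Dirichlet Laplacians studied by Posilicano~\cite{P13}. We do not treat resonant potentials on non-smooth domains.

\begin{remark}
The weight $t$ in~\eqref{eq:V} cannot be replaced at infinity by a smaller power. For $V(t)=(1+t)^{-2}$ the potentials $V_\eps=(\eps+t)^{-2}$ increase to $t^{-2}$. By monotone convergence of forms the limit is $-\Delta+t^{-2}$, which is neither of the operators~\eqref{eq:bc}.
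\end{remark}

\section{Preliminaries}

Inner products are linear in the first argument, and unlabelled norms of functions are $L^2$-norms. The constants $C,c>0$ do not depend on $\eps$ or on the functions being estimated, and $\eps$ is small. We assume $V\ne0$, since otherwise $\sfA_\eps=\sfA$. As $\eta(\eps)\ge\eps^\gamma\eta(1)$ for $\eps\le1$, we have
\[
 \eps\le\eps^\gamma\le C\eta,\qquad \eta:=\eta(\eps).
\]
By elliptic regularity, $\norm{\sfR f}_{H^2}\le C\norm f$.

\subsection{Tubular coordinates}
Put $\Omega_r=\{x\in\Omega:t(x)<r\}$ and $t_*(s)=\sup\{t:\dist(\Phi(s,t),\Sigma)=t\}$. The map $\Phi$ sends $\{(s,t):0<t<t_*(s)\}$ injectively, with Jacobian $\phi>0$, onto a subset of full measure in $\Omega$; see for instance~\cite{CM07}. The product formula for $\phi$ gives
\begin{equation}\label{eq:mono}
 \phi(s,t)\le C\phi(s,\tau)\qquad(0\le\tau\le t<t_*(s)),
\end{equation}
with $C=1$ if $\Omega$ is convex.

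On $\Omega_{3\delta}$ we use the unitary substitution $\wt u=\phi^{1/2}u\circ\Phi$. It transforms $-\Delta$ into
\[
 -\partial_t^2+\sfL,\qquad \sfL=-\operatorname{div}_\Sigma(M\nabla_\Sigma)+q,
\]
where $M(s,t)=(\sfI-t\,\mathrm d\nu(s))^{-2}$ and $q$ is smooth and real. We extend $M$ and $q$ from $t\le2\delta$ smoothly to $Z$, keeping $M$ positive definite and making both independent of $t$ for large $t$. Since $\phi(s,0)=1$ and $\partial_t\phi(s,0)=-(d-1)H(s)$, the conditions~\eqref{eq:bc} become
\begin{equation}\label{eq:bc2}
 \partial_t\wt u(s,0)=0\quad(k=0),\qquad \wt u(s,0)=0\quad(k=1).
\end{equation}
We also fix a real $\zeta\in\Cci(\Omega)$ with $\zeta=0$ on $\Omega_{\delta/2}$ and $\zeta=1$ outside $\Omega_\delta$.

\subsection{Quadratic forms and operators}
\begin{lemma}\label{lem:trace}
For measurable $W\ge0$ on $\R_+$ and $u\in H^1_0(\Omega)$,
\[
 \int_\Omega W(t)|u|^2\dd x\le C\min\bigl\{\norm W_*\norm{\nabla u}^2,\ \norm W_{L^1}\norm u\norm{\nabla u}\bigr\}.
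\]
\end{lemma}
\begin{proof}
By Fatou's lemma we may take $u\in\Cci(\Omega)$. Along a normal segment, $|u(\Phi(s,t))|^2$ is bounded both by $t\int_0^t|\nabla u|^2\dd\tau$ and by $2\int_0^t|u||\nabla u|\dd\tau$. Multiply by $W(t)\phi(s,t)$, use~\eqref{eq:mono} and integrate.
\end{proof}

Splitting $V_\eps$ at $t=r\eps$ gives
\[
 \int_\Omega|V_\eps||u|^2\dd x\le C\norm{\nabla u}^2\int_0^rt|V|\dd t+\frac C\eps\norm u\norm{\nabla u}\int_r^\infty|V|\dd t .
\]
Choosing $r$ small, we see that $\fra_\eps$ is closed and semibounded, that $\sfA_\eps$ has compact resolvent, and that
\begin{equation}\label{eq:coerc}
 \norm{\nabla u}^2\le2\fra_\eps[u]+C\eps^{-2}\norm u^2 .
\end{equation}
Since $\int_{\delta/(2\eps)}^\infty t|V|\dd t\le C\eta$, Lemma~\ref{lem:trace} also gives
\begin{equation}\label{eq:tail}
 \int_{\Omega\setminus\Omega_{\delta/2}}|V_\eps||u||y|\dd x\le C\eta\norm{\nabla u}\norm{\nabla y},\qquad u,y\in H^1_0(\Omega).
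\end{equation}

\begin{lemma}\label{lem:apriori}
For $v=\sfR_\eps^*g$ we have $\norm v+\eps\norm{\nabla v}+\norm{\zeta v}_{H^1}\le C\norm g$.
\end{lemma}
\begin{proof}
We have $\norm v+\norm{\sfA_\eps v}\le C\norm g$, and~\eqref{eq:coerc} bounds $\eps\norm{\nabla v}$. By~\eqref{eq:tail},
\[
 (1-C\eta)\norm{\nabla(\zeta v)}^2\le\fra_\eps[\zeta v]
 =\re\iprod{\sfA_\eps v}{\zeta^2v}+\norm{v\nabla\zeta}^2\le C\norm g^2.\qedhere
\]
\end{proof}

On $H^1_0(Z)$ we consider the form
\[
 \frb_\eps=\frh_\eps+\frt,\qquad
 \frt[F]=\int_Z\bigl(\iprod{M\nabla_\Sigma F}{\nabla_\Sigma F}+q|F|^2\bigr),
\]
where $\frh_\eps$ acts in $t$ and is integrated over $\Sigma$. The maps $\sfS$ and $\sfS^*$ are bounded between $H^1_0(\Omega)$ and $H^1_0(Z)$. For $y\in H^1_0(\Omega)$ and $G\in H^1_0(Z)$, commuting $\chi$ with $\partial_t^2$ gives
\[
 \frb_\eps[\sfS y,G]-\fra_\eps[y,\sfS^*G]=-\iprod{2\chi'\partial_t\wt y+\chi''\wt y}{G}.
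\]
Therefore
\begin{equation}\label{eq:transfer}
 \bigl|\frb_\eps[\sfS y,G]-\fra_\eps[y,\sfS^*G]\bigr|\le C\norm{\zeta y}_{H^1}\norm G_{L^2(\Sigma\times(\delta,2\delta))}.
\end{equation}

\section{Strong resolvent convergence}

\subsection{Auxiliary functions}
We set
\[
 w(t)=\psi(t)/t^k,\qquad b(t)=tw'(t),\qquad m=|w-1|+|b|,
\]
and write $w_\eps,b_\eps,m_\eps$ for these functions evaluated at $t/\eps$. For a function $f$ on $\R_+$ let
\[
 \cN(f)=\sup|f|\quad\text{if }k=0,\qquad \cN(f)=\norm{f/t}\quad\text{if }k=1 .
\]

\begin{lemma}\label{lem:m}
The function $m$ is bounded and tends to zero at infinity. Moreover,
\[
 \sup_{t\ge\delta}m_\eps(t)\le C\eta,\qquad \norm{m_\eps f}_{L^2(0,1)}\le C\eta\,\cN(f).
\]
\end{lemma}
\begin{proof}
If $k=0$, then $\psi$ is bounded and $\psi'(t)=-\int_t^\infty V\psi$. Hence
\[
 m(t)\le C\int_t^\infty\tau|V(\tau)|\dd\tau .
\]
Minkowski's inequality gives $\norm{m_\eps}_{L^2(0,1)}\le C\int_0^\infty\min\{1,\eps\tau\}^{1/2}\tau|V(\tau)|\dd\tau=C\eta$.

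If $k=1$, then $|\psi(t)|\le Ct$ and
\[
 \psi'(t)-1=-\int_t^\infty V\psi\dd\tau,\qquad
 b(t)=\frac1t\int_0^t\tau V\psi\dd\tau,\qquad w-1=(\psi'-1)-b .
\]
Hence $m(t)\le C\int_0^\infty\min\{1,\tau/t\}\,\tau|V(\tau)|\dd\tau$, and so $t\,m_\eps(t)\le C\eta$ for $t\le1$. In both cases all claims follow from these bounds.
\end{proof}

\subsection{The identification operator and the form difference}
Let $\sfJ_\eps$ be multiplication by
\[
 j_\eps=1+\chi\,(w_\eps-1).
\]
By Lemma~\ref{lem:m}, $|j_\eps|+t|j_\eps'|\le C$, and $\sfJ_\eps\to\sfI$ strongly.

\begin{lemma}\label{lem:identity}
Let $f\in L^2(\Omega)$ and $u=\sfR f$. Then $\sfJ_\eps u\in H^1_0(\Omega)$ and $\norm{\zeta\sfJ_\eps u}_{H^1}\le C\norm f$. There is a function $f^\sharp\ge0$, independent of $\eps$ and with $\norm{f^\sharp}\le C\norm f$, such that for all $y\in H^1_0(\Omega)$
\begin{equation}\label{eq:identity}
 \bigl|\fra_\eps[\sfJ_\eps u,y]-z\iprod{\sfJ_\eps u}y-\iprod fy\bigr|
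 \le\int_\Omega\chi m_\eps f^\sharp|y|\dd x+C\eta\norm f\norm{\zeta y}_{H^1}.
\end{equation}
If $V$ and $m$ have compact support, the last term can be omitted for small $\eps$.
\end{lemma}
\begin{proof}
If $k=0$, then $j_\eps$ is Lipschitz and vanishes at $t=0$. If $k=1$, then $u/t\in L^2(\Omega)$ by Hardy's inequality. In both cases $j_\eps u\in H^1(\Omega)$ and $j_\eps u/t\in L^2(\Omega)$, so $j_\eps u\in H^1_0(\Omega)$. The bound on $\zeta\sfJ_\eps u$ follows from $|j_\eps|+t|j_\eps'|\le C$.

Define a function $Tu$, equal to zero outside $\Omega_{2\delta}$, by
\[
 \wt{Tu}=\frac2t\Bigl(\partial_t\wt u-\frac kt\wt u\Bigr).
\]
By~\eqref{eq:bc2} the bracket equals $\int_0^t(\tau/t)^k\,\partial_\tau^2\wt u\dd\tau$. Hardy's inequality therefore gives $\norm{Tu}\le C\norm u_{H^2}$.

Equation~\eqref{eq:IVP} implies $-w_\eps''+V_\eps w_\eps=2kw_\eps'/t$, and we have $w_\eps'=b_\eps/t$. As $\sfL$ commutes with functions of $t$, the product rule yields, in $L^1_{\mathrm{loc}}(\Omega)$,
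\[
 (-\Delta+V_\eps)(j_\eps u)-j_\eps(-\Delta u)=-\chi b_\eps Tu+(1-\chi)V_\eps u+r_\eps,
\]
where
\[
 \wt r_\eps=-\bigl(2\chi'w_\eps'+\chi''(w_\eps-1)\bigr)\wt u-2\chi'(w_\eps-1)\partial_t\wt u .
\]
The function $r_\eps$ is supported where $\delta\le t\le2\delta$, and $\norm{r_\eps}\le C\eta\norm u_{H^1}$ by Lemma~\ref{lem:m}. We pair the identity with $y\in\Cci(\Omega)$ and estimate the term $(1-\chi)V_\eps u$ by applying~\eqref{eq:tail} to $\zeta u$ and $\zeta y$. Since $j_\eps(-\Delta u-zu)=f+\chi(w_\eps-1)f$, we obtain~\eqref{eq:identity} with $f^\sharp=|f|+|Tu|$. It extends to $y\in H^1_0(\Omega)$ by continuity.

If $V$ and $m$ have compact support, then $r_\eps$ and $(1-\chi)V_\eps$ vanish for small $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
For $v=\sfR_\eps^*g$ we have
\begin{equation}\label{eq:dual}
 \fra_\eps[x,v]-z\iprod xv=\iprod xg\qquad\text{for all }x\in H^1_0(\Omega).
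\end{equation}
With $y=v$, the left-hand side of~\eqref{eq:identity} is thus $|\iprod{\sfJ_\eps\sfR f-\sfR_\eps f}g|$. Lemma~\ref{lem:apriori} gives
\[
 \norm{\sfJ_\eps\sfR f-\sfR_\eps f}\le C\norm{\chi m_\eps f^\sharp}+C\eta\norm f .
\]
The right-hand side tends to zero by dominated convergence, and $\sfJ_\eps\sfR f\to\sfR f$.\qed

\section{The expansion in operator norm}

We now separate the transverse bound states from the rest, as is customary in the derivation of effective boundary operators; compare~\cite{PP16}. These states may have tangential gradients of order $\eps^{-1}$. However, they are coupled to the other states only through coefficients of size $O(t)$, and $t$ is of order $\eps$ where they live.

\subsection{Transverse bound states}
By scaling and the decay of the $e_n$,
\begin{equation}\label{eq:Pi}
 \norm{t\,\Pi_\eps f}+\eps\norm{t\,(\Pi_\eps f)'}\le C\eps\norm{\Pi_\eps f},\qquad
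 \norm{\Pi_\eps f}\le C\eps^\gamma\cN(f).
\end{equation}
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:1d}
If $\eps\le1$, $f\in H^1_0(\R_+)$ and $\Pi_\eps f=0$, then $\frh_\eps[f]\ge0$ and
\[
 \cN(f)^2\le C\bigl(\frh_\eps[f]+\norm f^2\bigr).
\]
\end{lemma}

For $F$ on $Z$, let $\cN(F)$ be the $L^2(\Sigma)$-norm of $s\mapsto\cN(F(s,\cdot))$. The one-dimensional Sobolev inequality for $k=0$, and Hardy's inequality for $k=1$, give
\begin{equation}\label{eq:Nu}
 \cN(\sfS u)+\cN(\nabla_\Sigma\sfS u)\le C\norm u_{H^2},\qquad u\in\dom\sfA .
\end{equation}
As $\sfS\sfJ_\eps u=j_\eps\sfS u$, it follows from~\eqref{eq:Pi} and Lemma~\ref{lem:m} that
\begin{equation}\label{eq:small}
 \norm{\sfP_\eps\sfR}+\norm{\sfP_\eps\sfJ_\eps\sfR}+\norm{(\sfJ_\eps-\sfI)\sfR}\le C\eta .
\end{equation}

Write $\frt=\frt_0+\frt_1$, where $\frt_0$ has the coefficients of $\frt$ frozen at $t=0$. The coefficients of $\frt_1$ and their tangential derivatives are bounded by $Ct$. The projection $\Pi_\eps$ preserves $H^1_0(Z)$, commutes with $\nabla_\Sigma$, and satisfies
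\begin{equation}\label{eq:commute}
 \frh_\eps[\Pi_\eps F,G]=\frh_\eps[F,\Pi_\eps G],\qquad \frt_0[\Pi_\eps F,G]=\frt_0[F,\Pi_\eps G].
\end{equation}

\subsection{Two uniform estimates}
In this subsection $\norm f=\norm g=1$, and
\[
 u=\sfR f,\qquad v=\sfR_\eps^*g,\qquad F=\sfS v .
\]
Lemma~\ref{lem:apriori} and~\eqref{eq:Pi} give
\begin{equation}\label{eq:F}
 \norm F+\eps\norm F_{H^1}+\eps^{-1}\norm{t\,\Pi_\eps F}+\norm{t\,\nabla_\Sigma\Pi_\eps F}+\norm{t\,\partial_t\Pi_\eps F}\le C .
\end{equation}

\begin{lemma}\label{lem:energy}
The function $y=(\sfI-\sfP_\eps)v$ satisfies $\norm{\zeta y}_{H^1}\le C$ and $\norm{\chi m_\eps y}\le C\eta$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lem:apriori} and~\eqref{eq:F}, because $t\ge\delta/2$ on the support of $\zeta$.

Put $F_+=(\sfI-\Pi_\eps)F$. By~\eqref{eq:transfer} and Lemma~\ref{lem:apriori},
\[
 |\frb_\eps[F,F_+]|\le|\iprod{\sfA_\eps v}{\sfS^*F_+}|+C\le C .
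\]
On the other hand,~\eqref{eq:commute} gives
\[
 \frb_\eps[F,F_+]=\frh_\eps[F_+]+\frt[F_+]+\frt_1[\Pi_\eps F,F_+].
\]
Here $\frt[F_+]\ge c\norm{\nabla_\Sigma F_+}^2-C$. By~\eqref{eq:F}, the last term is at most $C(\norm{\nabla_\Sigma F_+}+1)$ in modulus. Hence $\frh_\eps[F_+]\le C$, and Lemma~\ref{lem:1d} yields $\cN(F_+)\le C$.

Finally, $\sfS y=F_++(1-\chi^2)\Pi_\eps F$ vanishes for $t\ge1$, and $1-\chi^2\le t/\delta$. Lemma~\ref{lem:m} and~\eqref{eq:F} give
\[
 \norm{\chi m_\eps y}=\norm{m_\eps\sfS y}\le C\eta\,\cN(F_+)+C\norm{t\,\Pi_\eps F}\le C\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comm}
We have $\bigl|\fra_\eps[\sfJ_\eps u,\sfP_\eps v]-\fra_\eps[\sfP_\eps\sfJ_\eps u,v]\bigr|\le C\eps^\gamma$.
\end{lemma}
\begin{proof}
Put $Y=\sfS\sfJ_\eps u=j_\eps\sfS u$. We apply~\eqref{eq:transfer} to the pairs $(\sfJ_\eps u,\Pi_\eps F)$ and $(v,\Pi_\eps Y)$. By~\eqref{eq:Pi}, both $\Pi_\eps F$ and $\Pi_\eps Y$ have norm $O(\eps)$ on $\{t>\delta\}$. Thus, up to an error $O(\eps)$, the difference in question equals
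\[
 \frb_\eps[Y,\Pi_\eps F]-\frb_\eps[\Pi_\eps Y,F]=\frt_1[Y,\Pi_\eps F]-\frt_1[\Pi_\eps Y,F],
\]
where we used~\eqref{eq:commute}.

Since $j_\eps$ is bounded and independent of $s$, the tangential derivatives of $Y$ up to order two are bounded in $L^2(Z)$. Integration by parts on $\Sigma$ gives
\[
 |\frt_1[Y,\Pi_\eps F]|\le C\norm{t\,\Pi_\eps F}\le C\eps .
\]
For the other term,~\eqref{eq:Pi},~\eqref{eq:Nu} and~\eqref{eq:F} give
\[
 |\frt_1[\Pi_\eps Y,F]|\le C\bigl(\norm{t\,\Pi_\eps\nabla_\Sigma Y}+\norm{t\,\Pi_\eps Y}\bigr)\norm F_{H^1}
 \le C\eps^{1+\gamma}\eps^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $f,g,u,v,y$ be as above. We use, in this order, Lemmas~\ref{lem:identity} and~\ref{lem:energy}, Lemma~\ref{lem:comm},~\eqref{eq:dual} and~\eqref{eq:small}:
\begin{align*}
 \iprod{\sfR_\eps(\sfI-\sfP_\eps)f}g=\iprod fy
 &=\fra_\eps[\sfJ_\eps u,y]-z\iprod{\sfJ_\eps u}y+O(\eta)\\
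 &=\fra_\eps[(\sfI-\sfP_\eps)\sfJ_\eps u,v]-z\iprod{(\sfI-\sfP_\eps)\sfJ_\eps u}v+O(\eta)\\
 &=\iprod{(\sfI-\sfP_\eps)\sfJ_\eps u}g+O(\eta)\\
 &=\iprod{\sfR f}g+O(\eta).
\end{align*}
The errors are uniform in the unit vectors $f$ and $g$, so $\norm{\sfR_\eps(\sfI-\sfP_\eps)-\sfR}\le C\eta$. Replacing $z$ by $\bar z$ in this bound and in~\eqref{eq:small}, and taking adjoints, we get
\[
 \norm{(\sfI-\sfP_\eps)\sfR_\eps-\sfR}+\norm{\sfR\sfP_\eps}\le C\eta .
\]
The theorem now follows from
\[
 \sfR_\eps-\sfR-\sfP_\eps\sfR_\eps\sfP_\eps
 =\bigl(\sfR_\eps(\sfI-\sfP_\eps)-\sfR\bigr)+\bigl((\sfI-\sfP_\eps)\sfR_\eps-\sfR\bigr)\sfP_\eps+\sfR\sfP_\eps.\tag*{\qed}
\]

\section{Exact rates and absence of norm resolvent convergence}

\subsection{Exact rates}
In this subsection $V\ne0$ is bounded and $\supp V\subset[0,a]$. In particular, $\dom\sfA_\eps=H^2(\Omega)\cap H^1_0(\Omega)$.

\begin{lemma}\label{lem:lower}
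There is $f\in\Cci(\Omega)$ such that $\norm{(\sfR_\eps-\sfR)f}\ge c\eps^{k+1/2}$ for small $\eps$. If $k=1$ and $\ell\ne0$, then $\norm{(\sfR_\eps-\sfR)f}\ge c\eps$. The same bounds hold for $\sfR_\eps-\sfR-\sfP_\eps\sfR_\eps\sfP_\eps$.
\end{lemma}
\begin{proof}
The space $\sfR\,\Cci(\Omega)$ consists of functions smooth up to $\Sigma$, and it is $H^2$-dense in $\dom\sfA$. So we can choose $f\in\Cci(\Omega)$ such that $u=\sfR f$ has $\alpha:=\partial_t^k\wt u(\cdot,0)\ne0$. The smooth function $U(t)=\iprod{\wt u(\cdot,t)}{\alpha}_{L^2(\Sigma)}$ satisfies $U(t)=\norm\alpha^2t^k+O(t^{k+1})$.

Let $y\in\dom\sfH_\eps$ be real and supported in $[0,\delta]$, and put $\Theta=\sfS^*(\alpha\otimes y)\in\dom\sfA_\eps$. Then
\[
 \iprod{\sfR_\eps f-u}{(\sfA_\eps-\bar z)\Theta}
 =\iprod{\sfA u}\Theta-\iprod u{\sfA_\eps\Theta}
 =-\int_0^\delta(U''y+U\,\sfH_\eps y)\dd t,
\]
because the terms containing $\sfL$ cancel. Hence
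\begin{equation}\label{eq:lower}
 \Bigl|\int_0^\delta(U''y+U\,\sfH_\eps y)\dd t\Bigr|
 \le C\norm{\sfR_\eps f-u}\bigl(\norm y+\norm{\sfH_\eps y}\bigr).
\end{equation}

First take $y(t)=\xi(t/\eps)$, where $\xi\in\Cci(\R_+)$ is real and $\int t^kV\xi\ne0$. Since $\int t^k\xi''=0$, the integral in~\eqref{eq:lower} is $\eps^{k-1}\norm\alpha^2\int t^kV\xi+O(\eps^k)$. The last factor in~\eqref{eq:lower} is $O(\eps^{-3/2})$. This gives the first bound.

If $k=1$, take $y(t)=\chi(2t)\,\eps\psi(t/\eps)$ and put $y_0(t)=\chi(2t)(t-\eps\ell)$. For small $\eps$ we have $\sfH_\eps y=-y_0''$, while $y-y_0$ is $O(\eps)$ and supported in $[0,a\eps]$. Integration by parts shows that the integral in~\eqref{eq:lower} is $\eps\ell\norm\alpha^2+O(\eps^2)$. The last factor is now bounded, and the second bound follows.

The final claim holds because $\norm{\sfP_\eps f}$ is exponentially small for $f\in\Cci(\Omega)$.
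\end{proof}

\begin{lemma}\label{lem:layer}
If $k=1$ and $N=0$, then $v=\sfR_\eps^*g$ satisfies $\norm v_{L^2(\Omega_{a\eps})}\le C\eps^{3/2}\norm g$.
\end{lemma}
\begin{proof}
Let $\norm g=1$ and $F=\sfS v\in H^2(Z)\cap H^1_0(Z)$. By~\eqref{eq:transfer} and Lemma~\ref{lem:apriori}, $\norm{(\sfH_\eps+\sfL)F}\le C$. We pair $(\sfH_\eps+\sfL)F$ with $-\Delta_\Sigma F$. Since $\sfH_\eps\ge0$, expansion in eigenfunctions of $\Delta_\Sigma$ gives $\iprod{\sfH_\eps F}{-\Delta_\Sigma F}\ge0$. G\aa rding's inequality on $\Sigma$, uniformly in $t\le2\delta$, gives
\[
 \re\iprod{\sfL F}{-\Delta_\Sigma F}\ge c\norm F^2_{L^2(\R_+;H^2(\Sigma))}-C .
\]
Hence $\norm{\sfL F}\le C$, and so $\norm{\sfH_\eps F}\le C$.

It remains to show that every $y\in\dom\sfH_\eps$ satisfies
\begin{equation}\label{eq:pointwise}
 |y(t)|\le C\eps\bigl(\norm{\sfH_\eps y}+\norm y\bigr),\qquad 0\le t\le a\eps .
\end{equation}
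Let $\psi_1$ solve $-\psi_1''+V\psi_1=0$ with $\psi_1=1$ on $[a,\infty)$. As $V$ is non-resonant, $\psi_1(0)\ne0$. Green's formula gives
\[
 \psi_1(0)y'(0)=\int_0^\infty\bigl(\chi(t)\psi_1(t/\eps)\,\sfH_\eps y+\chi''y\bigr)\dd t,
\]
so $|y'(0)|\le C(\norm{\sfH_\eps y}+\norm y)$. Gronwall's lemma on $[0,a\eps]$, applied to
\[
 y(t)=ty'(0)+\int_0^t(t-\tau)(V_\eps y-\sfH_\eps y)\dd\tau,
\]
now yields~\eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\,(a)]
Since $\sfP_\eps=0$, Theorem~\ref{thm:B} and Lemma~\ref{lem:lower} give everything except the upper bound when $k=1$ and $\ell=0$. In that case $m$ is supported in $[0,a]$. By the last statement of Lemma~\ref{lem:identity}, by~\eqref{eq:dual} and by Lemma~\ref{lem:layer},
\[
 |\iprod{\sfJ_\eps\sfR f-\sfR_\eps f}g|\le C\norm f\norm{\sfR_\eps^*g}_{L^2(\Omega_{a\eps})}\le C\eps^{3/2}\norm f\norm g .
\]
Moreover, $u=\sfR f$ satisfies $|\wt u(s,t)|\le t\sup_{\tau\le\delta}|\partial_\tau\wt u(s,\tau)|$ for $t\le\delta$. Therefore
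\[
 \norm{(\sfJ_\eps-\sfI)u}\le C\norm u_{L^2(\Omega_{a\eps})}\le C\eps^{3/2}\norm u_{H^2}.\qedhere
\]
\end{proof}

\subsection{Absence of norm resolvent convergence}
We adapt the crossing argument used for the disk in~\cite[Section~5]{LP26}. The min-max principle takes the place of separation of variables.

\begin{proof}[Proof of Theorem~\ref{thm:C}\,(b)]
Let $\lambda_n(\eps)$ be the $n$-th eigenvalue of $\sfA_\eps$. Lemma~\ref{lem:trace} and~\eqref{eq:coerc} give
\[
 |\fra_{\eps'}[u]-\fra_\eps[u]|\le C\norm{V_{\eps'}-V_\eps}_*\bigl(2\fra_\eps[u]+C\eps^{-2}\norm u^2\bigr).
\]
Dilations are strongly continuous in $L^1(\R_+;t\dd t)$, so each $\lambda_n$ is continuous by the min-max principle.

As $N\ge1$, there is $y\in\Cci(\R_+)$ with $\norm y=1$ and $\frh[y]<0$. The trial functions $\sfS^*(\alpha\otimes\eps^{-1/2}y(\cdot/\eps))$, with $\alpha$ in a fixed $n$-dimensional subspace of $C^\infty(\Sigma)$, show that
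\[
 \lambda_n(\eps)\le\eps^{-2}\frh[y]+C_n\to-\infty .
\]
Given $\lambda\in\R$ and $\eps_0>0$, choose $n$ with $\lambda_n(\eps_0)>\lambda$. Then $\lambda_n(\eps)=\lambda$ for some $\eps<\eps_0$. This proves the first claim.

Now let $\lambda\in\R\setminus\sigma(\sfA)$, and take $\eps_j\to0$ and unit vectors $u_j$ with $\sfA_{\eps_j}u_j=\lambda u_j$. By Theorem~\ref{thm:A}, every weak limit point $u$ of $(u_j)$ satisfies $\sfR u=(\lambda-z)^{-1}u$, so $u=0$. Since $\sfR$ is compact, $\sfR u_j\to0$, and hence
\[
 \norm{(\sfR_{\eps_j}-\sfR)u_j}\to|\lambda-z|^{-1}.
\]
Letting $\lambda\to\re z$ shows that the upper limit is at least $|\im z|^{-1}$. The opposite inequality follows from Theorem~\ref{thm:B}, since $\norm{\sfP_\eps\sfR_\eps\sfP_\eps}\le|\im z|^{-1}$.
\end{proof}

\section{Non-smooth domains}\label{sec:nonsmooth}

In this section $\sfA$ is the Dirichlet Laplacian defined by its form on $H^1_0(\Omega)$, and $\sfA_\eps=\sfA+V_\eps$.

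\subsection{Convex domains}
Inequalities of the following type are known for smooth domains; see for instance~\cite[Lemma~3.1]{DL20}. We need a constant that does not depend on the curvature.

\begin{lemma}\label{lem:convex}
Let $\Omega$ be bounded and convex, let $f\in\Cci(\Omega)$ and $u=\sfA^{-1}f$. Then $p=u/t$ satisfies $\norm{\nabla p}\le4\norm f$.
\end{lemma}
\begin{proof}
Suppose first that $\Omega$ is smooth. At almost every $x=\Phi(s,t)$ we have $\nabla t=n:=-\nu(s)$. With $X(\tau)=\nabla u(\Phi(s,\tau))$,
\[
 t\nabla p=X(t)-n\,\frac1t\int_0^tX(\tau)\cdot n\dd\tau .
\]
As $X(0)$ is parallel to $n$, both the normal and the tangential part of the right-hand side are bounded by $\int_0^t|D^2u|\dd\tau$. Since $\phi$ is non-increasing in $t$,
\[
 |\nabla p|\,\phi^{1/2}\le\frac2t\int_0^t|D^2u|\,\phi^{1/2}\dd\tau .
\]
Hardy's inequality on $(0,t_*(s))$ gives $\norm{\nabla p}\le4\norm{D^2u}$. On a smooth convex domain, $\norm{D^2u}\le\norm{\Delta u}$ for $u\in H^2\cap H^1_0$; see~\cite[Section~3.1]{Gr85}.

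In general, exhaust $\Omega$ by an increasing sequence of smooth convex domains containing $\supp f$. The corresponding solutions converge to $u$ in $H^1_0(\Omega)$, and the distance functions converge locally uniformly. So the quotients converge to $p$ in $L^2_{\mathrm{loc}}(\Omega)$, and the bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\,(a)]
Let $\supp V\subset[0,a]$, and let $u$ and $p$ be as in Lemma~\ref{lem:convex}. Such $u$ form a core for $\sfA$. Put $h(t)=\eps\psi(t/\eps)$ and $u_\eps=hp=w_\eps u$. The function $w(t)=\int_0^1\psi'(\tau t)\dd\tau$ is bounded and Lipschitz. Hence $u_\eps\in H^1_0(\Omega)$, and $u_\eps\to u$ in $L^2(\Omega)$.

We have $h''=V_\eps h$, $|\nabla t|=1$ almost everywhere, and $p\nabla t=\nabla u-t\nabla p$. For $y\in\Cci(\Omega)$ this gives
\begin{align*}
 \fra_\eps[u_\eps,y]&=\int_\Omega\bigl(h\nabla p\cdot\nabla\bar y+p\nabla t\cdot\nabla(h'\bar y)\bigr)\dd x\\
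 &=\iprod{h'\sfA u}y+\int_\Omega(h-th')\nabla p\cdot\nabla\bar y\dd x-\int_\Omega th''(\nabla p\cdot\nabla t)\bar y\dd x .
\end{align*}
By continuity the last expression equals $\fra_\eps[u_\eps,y]$ for all $y\in H^1_0(\Omega)$. The functions $h'$, $\eps^{-1}(h-th')$ and $th''$ are uniformly bounded, and for $t>a\eps$ they equal $1$, $-\ell$ and $0$, respectively.

Take $y=v_\eps=\sfR_\eps^*g_\eps$ with arbitrary unit vectors $g_\eps$. Since $|V_\eps|\le C\eps^{-2}$, we have $\norm{v_\eps}+\eps\norm{\nabla v_\eps}\le C$. Consequently $\eps\nabla v_\eps\to0$ weakly in $L^2$. On the other hand,
\[
 \eps^{-1}(h-th')\nabla p\to-\ell\nabla p,\qquad th''\nabla p\to0,\qquad h'\sfA u\to\sfA u
\]
strongly in $L^2$. So both integrals in the last line of the formula for $\fra_\eps[u_\eps,y]$ tend to zero. By~\eqref{eq:dual},
\[
 \iprod{u_\eps}{g_\eps}=\iprod{(\sfA-z)u}{v_\eps}+o(1)=\iprod{\sfR_\eps(\sfA-z)u}{g_\eps}+o(1).
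\]
As the $g_\eps$ are arbitrary, $\sfR_\eps(\sfA-z)u\to u$. The vectors $(\sfA-z)u$ are dense, which completes the proof.
\end{proof}

\subsection{A re-entrant corner}
Let $\Lambda=\{r>0,\ 0<\vartheta<\theta\}$ in polar coordinates, and put $\beta=\pi/\theta<1$. After a rigid motion and a dilation we may assume $\Omega\cap B_4=\Lambda\cap B_4$, where $B_r$ is the disk of radius $r$ about the origin. We write $t=\dist(\cdot,\partial\Lambda)$, which agrees with $\dist(\cdot,\partial\Omega)$ on $\Lambda\cap B_2$.

Let $\cD$ be the completion of $\Cci(\Lambda)$ in the norm $\norm{\nabla U}$. The Poincar\'e inequality in $\vartheta$ gives, for every interval $I\subset\R_+$,
\begin{equation}\label{eq:angular}
 \beta^2\int_{\Lambda\cap\{r\in I\}}\frac{|U|^2}{r^2}\dd x\le\int_{\Lambda\cap\{r\in I\}}|\nabla U|^2\dd x,\qquad U\in\cD .
\end{equation}

Take any non-zero $W\in\Cci([0,\infty))$ with $W\ge0$ and $\supp W\subset[0,a]$. Multiply it by a constant so that $1$ is the best constant in
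\begin{equation}\label{eq:W}
 \int_0^aW|f|^2\dd t\le\int_0^a|f'|^2\dd t,\qquad f\in H^1(0,a),\ f(0)=0 .
\end{equation}
An extremal function $\psi_0$ satisfies $-\psi_0''=W\psi_0$ and $\psi_0(0)=\psi_0'(a)=0$. We normalise and extend it so that $\psi_0=1$ on $[a,\infty)$. For $0<\alpha<1$, the potential $V=-\alpha W$ has $N=0$ by~\eqref{eq:W}. It is also non-resonant, since a bounded solution of~\eqref{eq:IVP} would satisfy $\int_0^a|\psi'|^2=\alpha\int_0^aW|\psi|^2$. We show that one of these potentials is critical in the sector.

\begin{lemma}\label{lem:sector}
There are $\alpha\in(0,1)$ and a non-zero $U\in\cD$ with $U\ge0$ and $-\Delta U=\alpha W(t)U$ in $\Lambda$. Moreover, for large $R$,
\[
 E(R):=\int_{\Lambda\cap\{r>R\}}|\nabla U|^2\dd x\ge cR^{-2\beta}.
\]
\end{lemma}
\begin{proof}
Up to a null set, $\{x\in\Lambda:t<a\}$ is the disjoint union of two half-strips along the sides of $\Lambda$ and a circular sector $\Lambda_0$ of radius $a$ and opening $\theta-\pi$. On $\Lambda_0$ we have $t=r$.

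Let $\mathsf K$ be the operator in $\cD$ defined by the form $\int_\Lambda W(t)|U|^2$. The half-strips contribute an operator of norm at most $1$, by~\eqref{eq:W}. The sector $\Lambda_0$ contributes a compact operator, by~\eqref{eq:angular} and Rellich's theorem. So the essential spectrum of $\mathsf K$ lies in $[0,1]$.

Let $g$ be real, Lipschitz and compactly supported, with $g=1$ on $B_a$. For $U=\psi_0(t)g$,
\[
 |\nabla U|^2-W(t)U^2=\psi_0^2|\nabla g|^2+\nabla t\cdot\nabla(\psi_0\psi_0'g^2).
\]
The last term vanishes for $t>a$. Its integral over each half-strip is zero, since $\psi_0\psi_0'$ vanishes at $0$ and at $a$. Its integral over $\Lambda_0$ is
\[
 (\theta-\pi)\int_0^a(\psi_0\psi_0')'\,r\dd r=-\frac{\theta-\pi}2<0 .
\]
A logarithmic cut-off makes $\norm{\nabla g}$ arbitrarily small, so $\norm{\mathsf K}>1$. Therefore $\norm{\mathsf K}$ is an eigenvalue. The modulus $U$ of a real eigenfunction again maximises the Rayleigh quotient, and it solves the equation with $\alpha=\norm{\mathsf K}^{-1}$.

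Put $y(\tau)=\int_0^\theta U(e^\tau,\vartheta)\sin(\beta\vartheta)\dd\vartheta$. Then $y\in H^2_{\mathrm{loc}}(\R)$ is non-negative and non-zero, and $y''\le\beta^2y$ because $-\Delta U\ge0$. Hence $e^{-\beta\tau}(y'+\beta y)$ is non-increasing. If it were negative somewhere, then $(e^{\beta\tau}y)'\le-ce^{2\beta\tau}$ from that point on, contradicting $y\ge0$. So $e^{\beta\tau}y$ is non-decreasing, and $y(\tau)\ge ce^{-\beta\tau}$ for large $\tau$. By~\eqref{eq:angular},
\[
 E(R)\ge c\int_{\log R}^\infty y^2\dd\tau\ge cR^{-2\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\,(b)]
Take $\alpha$ and $U$ from Lemma~\ref{lem:sector}, and let $V=-\alpha W$. Fix $\omega\in(2\beta,2)$. The continuous function $R^\omega E(R)$ tends to infinity as $R\to\infty$. Hence there are $R_n\to\infty$ with $R^\omega E(R)\le R_n^\omega E(R_n)$ for all $R\le R_n$. Put
\[
 \eps_n=1/R_n,\qquad U_n(x)=E(R_n)^{-1/2}U(R_nx).
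\]
Then $(-\Delta+V_{\eps_n})U_n=0$ in $\Lambda$, and
\[
 \int_{\Lambda\cap\{r>1\}}|\nabla U_n|^2\dd x=1,\qquad
 \int_{\Lambda\cap\{r>\rho\}}|\nabla U_n|^2\dd x\le\rho^{-\omega}\quad(0<\rho\le1).
\]
Applying~\eqref{eq:angular} on dyadic annuli gives
\[
 \int_{\Lambda\cap B_1}U_n^2\dd x\le\beta^{-2}\sum_{j\ge0}4^{-j}2^{\omega(j+1)}<\infty .
\]
Along a subsequence, $U_n$ converges to some $U_\infty$ weakly in $L^2(\Lambda\cap B_1)$ and weakly in $H^1(\Lambda\cap\{\rho<r<1/\rho\})$ for every $\rho\in(0,1)$. The limit is harmonic in $\Lambda$, because $V_{\eps_n}$ eventually vanishes on each compact subset.

Let $\xi\in\Cci(B_1)$ be real with $\xi=1$ on $B_{1/2}$. The functions $X_n=(1-\xi)U_n$ are bounded in $\cD$, so $(1-\xi)U_\infty\in\cD$. For large $n$, the support of $X_n$ meets $\{t<a\eps_n\}$ only in the two half-strips. Using~\eqref{eq:W} and testing the equation with $(1-\xi)^2U_n$, we obtain
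\[
 1-\alpha\le(1-\alpha)\norm{\nabla X_n}^2\le\int_\Lambda\bigl(|\nabla X_n|^2+V_{\eps_n}X_n^2\bigr)\dd x=\int_\Lambda|\nabla\xi|^2U_n^2\dd x .
\]
By Rellich's theorem the right-hand side converges to $\int_\Lambda|\nabla\xi|^2U_\infty^2$. Hence $U_\infty\ne0$.

The functions $u_n=\xi U_n$ belong to $\dom\sfA_{\eps_n}$, and
\[
 f_n:=(\sfA_{\eps_n}-z)u_n=-2\nabla\xi\cdot\nabla U_n-U_n\Delta\xi-zu_n
\]
is bounded in $L^2(\Omega)$. We may assume that $f_n\to f$ weakly. Suppose that $\sfA_\eps\to\sfA$ in strong resolvent sense. Then, for every $g\in L^2(\Omega)$,
\[
 \iprod{u_n}g=\iprod{f_n}{\sfR_{\eps_n}^*g}\to\iprod{\sfR f}g .
\]
Thus $\xi U_\infty=\sfR f\in H^1_0(\Omega)$. Being supported in $B_1$, this function lies in $\cD$, and so $U_\infty\in\cD$. But a harmonic function in $\cD$ is orthogonal to $\Cci(\Lambda)$ and therefore zero. This is a contradiction.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:1d}}\label{app}

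Let $\cE$ be the Hilbert space of locally absolutely continuous $f$ on $[0,\infty)$ with $f(0)=0$ and $f'\in L^2(\R_+)$, normed by $\norm{f'}$. The space $\Cci(\R_+)$ is dense in $\cE$, and $|f(t)|^2\le t\norm{f'}^2$. By dominated convergence, $f\mapsto\int V|f|^2$ is weakly sequentially continuous on $\cE$. The form $\frh$ and the functionals $f\mapsto\int fe_n$ extend continuously to $\cE$, and $\frh[f,e_n]=\mu_n\int fe_n$.

Let $\cE_+$ be the common kernel of these functionals. Then $\frh\ge0$ on $\cE_+$. Indeed, if $f_j\in\Cci(\R_+)$ converge to $f\in\cE_+$, then so do the functions $(\sfI-\Pi_1)f_j$, and $\frh$ is non-negative on them.

If $f\in\cE_+$ and $\frh[f]=0$, then $\frh[f,\cdot]$ vanishes on $\cE_+$ and on each $e_n$, and hence on all of $\cE$. So $f$ is a multiple of $\psi$. If $k=1$, then $\psi\notin\cE$. If $k=0$, then $|\psi'|\le C(1+t)^{-1}$, so $\psi\in\cE$; moreover $\frh[\psi,\cdot]=0$, and thus $\psi\in\cE_+$.

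Let $\cE_1=\cE_+$ if $k=1$, and let $\cE_1$ be the orthogonal complement of $\psi$ in $\cE_+$ if $k=0$. We claim that
\begin{equation}\label{eq:gap}
 \frh[f]\ge c\norm{f'}^2,\qquad f\in\cE_1 .
\end{equation}
Otherwise there are unit vectors $f_j\in\cE_1$ with $\frh[f_j]\to0$ which converge weakly to some $f\in\cE_1$. Then $\int V|f|^2=-1$, so $f\ne0$ and $\frh[f]\le0$. This contradicts the previous paragraph.

For $k=1$, inequality~\eqref{eq:gap} is invariant under scaling, and the lemma follows from Hardy's inequality.

For $k=0$, let $f\in\cE_+\cap L^2(\R_+)$ and write $f=\alpha\psi+f_1$ with $f_1\in\cE_1$. Then $\norm{f_1'}^2\le C\frh[f_1]=C\frh[f]$. For $T\ge1$ we have $\int_0^T\psi^2\ge cT$ and $\int_0^T|f_1|^2\le T^2\norm{f_1'}^2$, so
\[
 |\alpha|^2\le C\bigl(T^{-1}\norm f^2+T\frh[f]\bigr).
\]
For $\tau\in(t,t+T)$ we have $|f(t)|\le|f(\tau)|+2|\alpha|\sup|\psi|+T^{1/2}\norm{f_1'}$. Squaring and averaging over $\tau$ gives
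\[
 \sup|f|^2\le C\bigl(T^{-1}\norm f^2+T\frh[f]\bigr).
\]
With $T=1/\eps$, this is the claim for the function $f(\cdot/\eps)$.\qed

\end{document}
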